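# The Hele-Shaw limit with active motion: a short proof without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame, Quirós, Tang and Vauchelet proved that a porous-medium model of tumor growth with linear diffusion converges to a Hele-Shaw problem as the pressure exponent $k$ tends to infinity. We give a short, self-contained proof of their full theorem. After an explicit change of unknowns, the $k$-th solution solves the *limit* equation up to an $L^1$ error of order $(\log k)/k$. Kato's inequality then shows that the densities and the pressures are Cauchy in $L^1$. The argument also gives convergence of the whole family, with a rate.

## 1. The theorem

Fix $\nu>0$ and write $Q_T=\mathbb R^d\times(0,T)$. For $k\ge3$ let $P_k(s)=\frac{k}{k-1}s^{k-1}$, and consider

$$
\partial_t n_k-\operatorname{div}(n_k\nabla p_k)-\nu\Delta n_k=n_kG(p_k),\qquad p_k=P_k(n_k),\qquad n_k(0)=n^{\rm ini}.
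$$

Equivalently,

$$
\partial_t n_k-\Delta u_k=n_kG(p_k),\qquad u_k:=n_k^k+\nu n_k. \tag{1}
$$

A *weak solution* is a nonnegative $n_k\in C([0,\infty);L^1(\mathbb R^d))$, bounded on each $Q_T$, that takes the initial value and satisfies (1) in distributions. We assume no regularity of its derivatives. This class contains the usual energy solutions (Remark 1).

The hypotheses are those of [1], except that $n^{\rm ini}$ may vanish. They are imposed for all $k$ in the family under consideration.

* **(H1)** $G\in C^1([0,\infty))$, $G'<0$, and $G(P_M)=0$ for some $P_M>0$.
* **(H2)** $0\le n^{\rm ini}\in L^1\cap L^\infty(\mathbb R^d)$ and $P_k(n^{\rm ini})\le P_M$.
* **(H3)** "$\partial_t n^{\rm ini}\ge0$", that is, $\Delta\big((n^{\rm ini})^k+\nu n^{\rm ini}\big)+n^{\rm ini}G(P_k(n^{\rm ini}))\ge0$ in distributions.

Throughout, $g=G(0)$ and $\varepsilon_k=(\log k)/k$. The letter $C$ denotes constants depending only on $T$, $\nu$, $G$ and $\|n^{\rm ini}\|_1$.

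**Theorem.** *Assume (H1)–(H3) and let $n_k$ be weak solutions. There are functions $n,p$ such that the following holds for every $T>0$.*

**(a)** *As $k\to\infty$, $(n_k,p_k)\to(n,p)$ in $L^r(Q_T)$ for all $1\le r<\infty$, and*

$$
\sup_{0\le t\le T}\|n_k(t)-n(t)\|_{L^1(\mathbb R^d)}+\|p_k-p\|_{L^1(Q_T)}\le C\,\frac{\log k}{k}. \tag{2}
$$

**(b)** *We have $n\in C([0,\infty);L^1(\mathbb R^d))$, $n(0)=n^{\rm ini}$, and $n,p\in L^\infty(0,T;H^1(\mathbb R^d))$. Moreover $0\le n\le1$, $0\le p\le P_M$, and $(n,p)$ lies on the Hele-Shaw graph: $p(1-n)=0$.*

**(c)** *The derivatives $\partial_tn$ and $\partial_tp$ are finite nonnegative measures on $Q_T$.*

**(d)** *In distributions, and in $H^{-1}(\mathbb R^d)$ for almost every $t$,*

$$
\partial_tn-\Delta p-\nu\Delta n=nG(p),\qquad \partial_tn-\operatorname{div}(n\nabla p)-\nu\Delta n=nG(p).
$$

**(e)** *For almost every $t>0$, the complementarity relation $p\,(\Delta p+G(p))=0$ holds in the weak sense:*

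$$
\int_{\mathbb R^d}\nabla p\cdot\nabla(\varphi p)\,dx=\int_{\mathbb R^d}\varphi\,p\,G(p)\,dx\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d).
$$

Theorem 2.1 of [1] is this statement with convergence along a subsequence and without (2).

## 2. Earlier proofs, and what is new

The case $\nu=0$ is due to Perthame, Quirós and Vázquez [2]. The proof for $\nu>0$ in [1] obtains monotonicity by differentiating the equation in time. It derives gradient bounds from both the density and the pressure equations, and then uses local compactness. Three further arguments, for which it refers to [2], control the tails, the time continuity and the initial trace. Complementarity is proved as two opposite inequalities, one by a time regularization with a double limit and the other from the pressure equation. Convergence of the whole family requires a separate uniqueness theorem, proved by duality.

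Other methods have since been developed for related models.

* David and Perthame [3] obtain complementarity from estimates of Aronson–Bénilan and $L^4$ type.
* Liu and Xu [4] and David [5] avoid second-order estimates by proving strong compactness of $\nabla n_k^k$ directly.
* Guillen, Kim and Mellet [6] characterize the pressure by an obstacle problem. They also note that the method of Maury, Roudneff-Chupin and Santambrogio [7] yields the pressure equation for almost every time from the limit equation.
* Igbida [8] combines $L^1$ semigroup theory, doubling of variables and local $BV$ estimates.

All of these obtain the limit by compactness. David, Dębiec and Perthame [9] instead use a Cauchy estimate, in $\dot H^{-1}$ and with rate $k^{-1/2}$; see [10] for a Wasserstein version without growth. In [9] the growth rate does not depend on the pressure, and the pressures are only shown to converge weakly-$*$ along a subsequence. That argument therefore does not give the theorem above.

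**What is new** is the residual estimate (8) and its use. We split $u_k$ as $\nu m_k+q_k$, with $(m_k,q_k)$ exactly on the Hele-Shaw graph. Since $n_k$ increases in time, the error this creates in the equation is controlled by the total variation of an explicit function of one variable.

A single $L^1$ estimate then gives strong convergence of both density and pressure on all of $\mathbb R^d$, together with time continuity and the initial trace. The proof needs no compact embedding, tail estimate, equation for $p_k$, strong convergence of gradients, or uniqueness theorem for the limit. To my knowledge, the rate (2) is also new.

The other ingredients are known. The variable $u_k$ appears in [1]. The two lemmas of Section 3 are classical (see [11, 12]), and we prove them for completeness. Step 4 adapts the argument of [7]. We use without proof only textbook facts, such as the Sobolev chain rule, Gronwall's lemma and Lebesgue's differentiation theorem.

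## 3. Two classical lemmas

**Lemma 1 (Kato's inequality).** *Let $a,\partial_ta,w\in L^1_{\rm loc}(Q_T)$, with $a_+\in C([0,T];L^1)$ and $w_+\in L^1(Q_T)$, and let $S\in L^1(Q_T)$. Suppose that*

$$
\partial_ta-\Delta w\le S\ \text{ in distributions},\qquad \{a>0\}\subset\{w>0\}\subset\{a\ge0\}.
$$

*Then, for $0\le t\le T$,*

$$
\int a_+(t)\le\int a_+(0)+\int_0^t\!\!\int S\,\mathbf 1_{\{w>0\}}.
$$

*Proof.* Put $b=\partial_ta-S$, so that $\Delta w\ge b$. Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $0\le j'\le1$. The space-time mollifications of $w$ and $b$ satisfy $\Delta j(w_\delta)\ge j'(w_\delta)b_\delta$. Let $\delta\to0$, and then let $j'\to\mathbf 1_{(0,\infty)}$ pointwise. This gives $\Delta w_+\ge b\,\mathbf 1_{\{w>0\}}$.

Since $\partial_ta=0$ a.e. on $\{a=0\}$, the inclusions give $\mathbf 1_{\{w>0\}}\partial_ta=\partial_ta_+$. Hence

$$
\partial_ta_+-\Delta w_+\le S\,\mathbf 1_{\{w>0\}}.
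$$

Test with a cutoff $\chi(x/\rho)$, integrate over $(0,t)$, and let $\rho\to\infty$. The Laplacian term is $O(\rho^{-2})$ because $w_+\in L^1(Q_T)$. ∎

The second lemma serves only to justify the computations for weak solutions. It need not be uniform in $k$.

**Lemma 2.** *A weak solution satisfies $\partial_tn_k\in L^2(\mathbb R^d\times(\tau,T))$ for all $0<\tau<T$. Hence, by (1), $u_k(t)\in H^2(\mathbb R^d)$ for a.e. $t$.*

*Proof.* Drop the index $k$ and put $f=nG(p)$. Then $n,u,f\in L^2(Q_T)$ for every $T$. For $0<h<1$ write $z^h(t)=\frac1h\int_t^{t+h}z$, so that $\Delta u^h=\partial_tn^h-f^h$.

Take $\eta\in C_c^\infty(0,\infty)$ and set $v=\eta(t)u^h$. As $v,\partial_tv,\Delta v\in L^2(\mathbb R^{d+1})$, Plancherel's theorem gives $\iint\Delta v\,\partial_tv=0$. That is,

$$
\iint(\eta\,\partial_tn^h-\eta f^h)(\eta\,\partial_tu^h+\eta'u^h)=0.
$$

The functions $\partial_tn^h$ and $\partial_tu^h$ are difference quotients of $n$ and $n^k+\nu n$. So $\partial_tu^h=\theta\,\partial_tn^h$ with $\nu\le\theta\le L$, where $L$ is independent of $h$. Thus $X=\|\eta\,\partial_tn^h\|_{L^2}$ satisfies $\nu X^2\le K(X+1)$, with $K$ independent of $h$. So $X$ stays bounded as $h\to0$, which proves the claim. ∎

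## 4. Proof of the theorem

### Step 1. Bounds and monotonicity

Define $N_k$ by $P_k(N_k)=P_M$. The constants $0$ and $N_k$ solve (1), and (H3) says that $n^{\rm ini}$ is a stationary subsolution. Let $(v,\bar v)$ be any of the pairs

$$
(n_k,0),\qquad(n_k,N_k),\qquad(n^{\rm ini},n_k),\qquad\big(n_k,\;n_k(\cdot+h)\big),
$$

where the last entry is a time shift by $h>0$. Apply Lemma 1 with

$$
a=v-\bar v,\qquad w=v^k-\bar v^k+\nu a,\qquad S=vG(P_k(v))-\bar vG(P_k(\bar v)).
$$

Since $G$ decreases, $S\le aG(P_k(v))\le ga$ where $v>\bar v$. Gronwall's lemma therefore gives

$$
\|(v-\bar v)_+(t)\|_1\le e^{gt}\|(v-\bar v)_+(0)\|_1.
$$

The third pair gives $n^{\rm ini}\le n_k(h)$, which is the initial ordering needed for the fourth. The first, second and fourth pairs then yield

$$
\|n_k(t)\|_1\le e^{gt}\|n^{\rm ini}\|_1,\qquad p_k\le P_M,\qquad \partial_tn_k\ge0. \tag{3}
$$

In particular $n_k\le N_k\le\max(1,P_M)$ and $p_k+u_k\le Cn_k$.

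By (1) and (3), $-\Delta u_k\le gn_k$. Multiplying by $u_k(t)\in H^2$ gives

$$
\int|\nabla u_k(t)|^2\le g\int n_k(t)u_k(t)\le C\qquad\text{for a.e. }t\in(0,T). \tag{4}
$$

### Step 2. The $k$-th solution almost solves the limit equation

Set

$$
m_k=\min(u_k/\nu,\,1),\qquad q_k=(u_k-\nu)_+.
$$

Then $u_k=\nu m_k+q_k$ and $q_k(1-m_k)=0$. Also

$$
m_k=n_k+E_k(n_k),\qquad q_k=n_k^k-\nu E_k(n_k),\qquad\text{where } E_k(s):=\min(s^k/\nu,\;1-s).
$$

We claim that

$$
|E_k(s)|+|P_k(s)-s^k|\le C\varepsilon_k\,s\qquad\text{for }0\le s\le N_k. \tag{5}
$$

If $s^{k-2}\le1/k$, then $s<1$ and $0\le\nu E_k(s)\le s^k\le P_k(s)\le2s/k$, which gives (5). Otherwise

$$
-\frac{\log k}{k-2}<\log s\le\frac{\log P_M}{k-1},
$$

so $s\ge1/3$ and $|1-s|\le C\varepsilon_k$. In this case (5) follows from $|E_k(s)|\le|1-s|$, from $P_k(s)-s^k=s^{k-1}\big(\frac1{k-1}+1-s\big)$, and from $s^{k-1}\le P_M$.

By (5), at every time,

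$$
|m_k-n_k|+|q_k-p_k|\le C\varepsilon_k\,n_k. \tag{6}
$$

The key point is that the *time derivative* of $m_k-n_k$ is just as small. The function $E_k$ starts at $0$, increases, and then decreases. Its total variation on $[0,s]$ is therefore at most $3\max_{[0,s]}|E_k|\le C\varepsilon_ks$. For a.e. $x$, the function $t\mapsto n_k(x,t)$ is nondecreasing by (3) and locally absolutely continuous by Lemma 2. Hence

$$
\int_0^T|\partial_tE_k(n_k(x,t))|\,dt\le\int_0^{n_k(x,T)}|E_k'(s)|\,ds\le C\varepsilon_k\,n_k(x,T). \tag{7}
$$

Put $R_k=\partial_tE_k(n_k)+n_kG(p_k)-m_kG(q_k)$. All the $p_k$ and $q_k$ take values in one compact interval, on which $-C\le G'\le-\alpha$ for some $\alpha>0$. So (1), (6), (7) and the mass bound in (3) give

$$
\boxed{\ \partial_tm_k-\Delta u_k=m_kG(q_k)+R_k,\qquad\|R_k\|_{L^1(Q_T)}\le C\varepsilon_k.\ } \tag{8}
$$

### Step 3. The Cauchy estimate: proof of (a)–(d)

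Since $m_k=1$ wherever $q_k>0$, we have $m_kG(q_k)=gm_k+G(q_k)-g$. Subtracting (8) for two indices $k$ and $l$ gives $\partial_ta-\Delta w=S$, with

$$
a=m_k-m_l,\qquad w=u_k-u_l,\qquad S=ga+G(q_k)-G(q_l)+R_k-R_l.
$$

The maps $u_k\mapsto m_k$ and $u_k\mapsto q_k$ are Lipschitz, nondecreasing and *independent of $k$*. Thus Lemma 1 applies, and

$$
S\,\mathbf 1_{\{w>0\}}\le ga_+-\alpha(q_k-q_l)_++|R_k|+|R_l|.
$$

By (6), $\|a(0)\|_1\le C(\varepsilon_k+\varepsilon_l)$. Therefore

$$
\int a_+(t)+\alpha\int_0^t\!\!\int(q_k-q_l)_+\le C(\varepsilon_k+\varepsilon_l)+g\int_0^t\!\!\int a_+.
$$

Apply Gronwall's lemma, and exchange $k$ and $l$, to obtain

$$
\sup_{0\le t\le T}\|m_k(t)-m_l(t)\|_1+\|q_k-q_l\|_{L^1(Q_T)}\le C(\varepsilon_k+\varepsilon_l).
$$

So $m_k\to n$ in $C([0,T];L^1)$ and $q_k\to p$ in $L^1(Q_T)$, for every $T$. Letting $l\to\infty$ and using (6) gives (2). The uniform $L^\infty$ bounds give convergence in every $L^r(Q_T)$ with $r<\infty$. This proves **(a)**. It also gives the continuity of $n$, the initial value $n(0)=n^{\rm ini}$, and the bound $p\le P_M$.

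Next, $u_k\to u:=\nu n+p$, and $u\in L^\infty(0,T;H^1)$ by (3) and (4). The definitions of $m_k$ and $q_k$ pass to the limit. With the Sobolev chain rule, they give

$$
n=\min(u/\nu,1),\quad p=(u-\nu)_+,\quad \nu\nabla n=\mathbf 1_{\{u<\nu\}}\nabla u,\quad\nabla p=\mathbf 1_{\{u>\nu\}}\nabla u. \tag{9}
$$

This proves the rest of **(b)**.

The functions $\partial_tn_k$ and $\partial_tp_k$ are nonnegative. Their integrals over $Q_T$ are at most $\|n_k(T)\|_1\le C$ and $\|p_k(T)\|_1\le C$. Their distributional limits are therefore nonnegative measures of finite mass, which is **(c)**.

Finally, letting $k\to\infty$ in (8) gives

$$
\partial_tn=\Delta u+nG(p), \tag{10}
$$

and the right side lies in $L^\infty(0,T;H^{-1})$. Since $u=p+\nu n$, and $n\nabla p=\nabla p$ by (9), both equations in **(d)** follow.

### Step 4. Complementarity: proof of (e)

By (10) and the continuity of $n$, for all $t,h>0$ and $\psi\in C_c^\infty(\mathbb R^d)$,

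$$
\int\big(n(t+h)-n(t)\big)\psi\,dx=\int_t^{t+h}\!\!\int\big(nG(p)\,\psi-\nabla u\cdot\nabla\psi\big)\,dx\,ds.
$$

By density, this holds for all $\psi\in H^1(\mathbb R^d)$.

Let $t$ be a Lebesgue point of the map $s\mapsto\big(u(s),\,n(s)G(p(s))\big)\in H^1\times L^2$ at which (9) holds. Almost every $t$ qualifies. Given $\varphi\in C_c^\infty(\mathbb R^d)$, choose $\psi=\varphi\,p(t)$.

On $\{p(t)>0\}$ we have $1=n(t)\le n(t+h)\le1$, so the left side is zero. Dividing by $h$ and letting $h\to0$ gives, at time $t$,

$$
\int\nabla u\cdot\nabla(\varphi p)=\int\varphi\,np\,G(p).
$$

By (9), $np=p$ and $\nabla u\cdot\nabla(\varphi p)=\nabla p\cdot\nabla(\varphi p)$. This is **(e)**, and the theorem is proved. ∎

## 5. Remarks

These remarks are not used in the proof.

**1. Energy solutions.** A nonnegative solution in $L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^1)$ has $\partial_tn_k\in L^2(0,T;H^{-1})$, so it is continuous in $L^2$. Testing with $\chi(x/\rho)$ and letting $\rho\to\infty$ shows that its mass is continuous. By Scheffé's lemma it is continuous in $L^1$, so it is a weak solution in our sense.

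**2. Smoothness of $G$ is needed only for the rate.** Suppose $G$ is merely continuous and strictly decreasing, with $G(P_M)=0$. By uniform continuity, Step 2 still gives $\|R_k\|_{L^1(Q_T)}\to0$. Step 3 then shows that $m_k$ is Cauchy in $C([0,T];L^1)$ and that $G(q_k)-g$ is Cauchy in $L^1(Q_T)$. For each $\delta>0$,

$$
|q_k-q_l|\le\delta\,(m_k+m_l)+C_\delta\,|G(q_k)-G(q_l)|,
$$

because $m_k+m_l\ge1$ wherever $q_k\ne q_l$. So $q_k$ is Cauchy in $L^1(Q_T)$, and every conclusion except (2) follows as before.

**3. The rate is optimal up to the logarithm whenever $p\not\equiv0$ on $Q_T$.** We have $(k-1)\log n_k=\log\big(\frac{k-1}{k}p_k\big)$. Along any subsequence on which $p_k\to p$ a.e., it follows that $k(n_k-1)\to\log p$ a.e. on $\{p>0\}$. Since $n=1$ there, Fatou's lemma gives

$$
\liminf_{k\to\infty}\,k\,\|n_k-n\|_{L^1(Q_T)}\ge\iint_{\{p>0\}}|\log p|.
$$

The right side is positive, because a nonzero function in $H^1(\mathbb R^d)$ cannot take only the values $0$ and $1$.

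**4. Scope.** Step 2 relies on $\nu>0$ and on the monotonicity supplied by (H3). Both are hypotheses of the theorem in [1], and we make no claim without them.

## References

[1] B. Perthame, F. Quirós, M. Tang, N. Vauchelet, *Derivation of a Hele-Shaw type system from a cell model with active motion*, Interfaces Free Bound. 16 (2014), 489–508. The numbering and the description of the proof refer to arXiv:1401.2816.

[2] B. Perthame, F. Quirós, J. L. Vázquez, *The Hele-Shaw asymptotics for mechanical models of tumor growth*, Arch. Ration. Mech. Anal. 212 (2014), 93–127.

[3] N. David, B. Perthame, *Free boundary limit of a tumor growth model with nutrient*, J. Math. Pures Appl. 155 (2021), 62–82.

[4] J.-G. Liu, X. Xu, *Existence and incompressible limit of a tissue growth model with autophagy*, SIAM J. Math. Anal. 53 (2021).

[5] N. David, *Phenotypic heterogeneity in a model of tumor growth: existence of solutions and incompressible limit*, arXiv:2204.05590.

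[6] N. Guillen, I. Kim, A. Mellet, *A Hele-Shaw limit without monotonicity*, Arch. Ration. Mech. Anal. 243 (2022), 829–868.

[7] B. Maury, A. Roudneff-Chupin, F. Santambrogio, *A macroscopic crowd motion model of gradient flow type*, Math. Models Methods Appl. Sci. 20 (2010), 1787–1821.

[8] N. Igbida, *$L^1$-theory for incompressible limit of reaction-diffusion porous medium flow with linear drift*, arXiv:2112.10411.

[9] N. David, T. Dębiec, B. Perthame, *Convergence rate for the incompressible limit of nonlinear diffusion–advection equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 40 (2023), 511–529.

[10] N. David, A. R. Mészáros, F. Santambrogio, *Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials*, arXiv:2405.07227.

[11] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.

[12] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
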